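# Sharp rates and dimension thresholds for the discrete approximation of the viscous Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davini, Ishii, Iturriaga and Sánchez Morgado proved that a time discretization of the ergodic viscous Hamilton–Jacobi equation converges under a global second-difference condition on the Lagrangian. We prove convergence, also of smoothed gradients, whenever the equation has a Lipschitz solution. The rate is $\tau^{(1+\gamma)/2}$ for $\gamma$-Hölder data, and it is optimal. For a general convex superlinear Lagrangian, the discrete solutions are always equi-bounded. They are always equi-continuous if and only if $d\le2$, and they always converge if and only if $d=1$. The counterexamples are smooth Tonelli Lagrangians.

## 1. Introduction

Throughout, $L:\mathbb T^d\times\mathbb R^d\to\mathbb R$ is continuous, convex in $q$ **(L1)**, and superlinear in $q$ uniformly in $x$ **(L2)**. Put $H(x,p)=\max_q\{p\cdot q-L(x,q)\}$. A *solution* of
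$$-\Delta u+H(x,Du)=\alpha\quad\text{in }\mathbb T^d\tag{1}$$
means a continuous viscosity solution. For $\tau\in(0,1)$ and $P_t=e^{t\Delta}$, let
$$\mathcal L_\tau U(x)=\min_q\{\tau L(x,q)+P_\tau U(x-\tau q)\}.$$
Fix $x_0\in\mathbb T^d$. By [DIIS, Theorem 1] there is a unique pair $(\alpha_\tau,u_\tau)\in\mathbb R\times C(\mathbb T^d)$ with $\mathcal L_\tau u_\tau=u_\tau-\tau\alpha_\tau$ and $u_\tau(x_0)=0$.

### Known results

The main theorem of [DIIS] assumes, for some $\gamma\in(0,1)$, all $(x,q)$ and all $|h|,|\xi|\le\sqrt d/2$, that
$$L(x+h,q+\xi)+L(x-h,q-\xi)-2L(x,q)\le M(|h|^\gamma+|\xi|).\tag{L3}$$
It concludes that $\{u_\tau\}$ is equi-bounded and equi-continuous, and that $(\alpha_\tau,u_\tau)$ converges to the unique normalized solution of (1). It gives no rate.

Bakaryan, Gomes and Sánchez Morgado [BGS] extended the scheme to mean field games. Their uniform convergence theorem assumes that $L$ is smooth, uniformly convex and jointly semiconcave. The paper [DIPPS] treats convergence of the discrete Mather measures and of their minimal values $-\alpha_\tau$ in the Tonelli setting. That theory, as summarized in [BGS, §2], relies on a classical solution of (1).

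I know of no earlier rate for this scheme. For a related splitting of the Cauchy problem with $C^2$ uniformly convex $H$, [BNTT] obtains uniform errors $O(\tau^{1/5})$ for Lipschitz initial data and $O(\tau^{1/3})$ for semiconcave data. The Cauchy problem is not treated here.

### New results

We replace (L3) by the following hypothesis.

**(Lip)** *For some $\alpha=\alpha_0$, equation (1) has a Lipschitz solution $u$.*

Normalize $u(x_0)=0$ and set
$$\omega(r)=\max\{|H(x,p)-H(y,p)|:\ |x-y|\le r,\ |p|\le\|Du\|_\infty\},\qquad \mathcal E(\tau)=\sqrt\tau\,\omega(\sqrt\tau)+\tau .$$

**Theorem A.** *Assume (Lip). Then $(\alpha_0,u)$ is the only normalized solution of (1), the family $\{u_\tau\}$ is equi-bounded and equi-continuous, and $P_\tau u_\tau\to u$ in $C^1$. For every $\ell<\infty$,*
$$|\alpha_\tau-\alpha_0|+\|u_\tau-u\|_\infty+\|DP_\tau u_\tau-Du\|_{L^\ell}\le C_\ell\,\mathcal E(\tau).$$
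*Conversely, (Lip) holds if $\liminf_{\tau\to0}\|DP_\tau u_\tau\|_\infty<\infty$.*

Under (Lip) the error is therefore always $o(\sqrt\tau)$. It is $O(\tau^{(1+\gamma)/2})$ if $H$ is $C^{0,\gamma}$ in $x$, locally uniformly in $p$, with $0<\gamma\le1$.

**Proposition B.** *Each of the following implies (Lip).*

(a) *$d=1$.*

(b) *For every $A>0$ there is $C_A>0$ such that, whenever $|p|\ge1$ and $|x-y||p|\le A$,*
$$H(y,p)-H(x,p)\le C_A|p|^2+\frac{|x-y|}{d\,|p|}H(x,p)^2 .$$

(c) *For some $m>2$, $c>0$ and some modulus $\varpi$, one has $H\ge c|p|^m-C$ and $|H(x,p)-H(y,p)|\le\varpi(|x-y|)(1+|p|^m)$.*

Part (c) is due to Ley and Nguyen [LN, Theorem 1.2 and its application to the ergodic problem]. Parts (a) and (b) are proved below by standard methods.

Condition (L3) implies $|H(x,p)-H(y,p)|\le C|x-y|^\gamma$ [DIIS, Proposition 4.1], and hence (b). So Theorem A contains the theorem of [DIIS]. It also covers every
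$$L=a(x)|q-b(x)|^s+f(x),\qquad 1<s<\infty,$$
with $a>0$, $b$, $f$ merely continuous. Within this family, (L3) forces $s\le2$, $a$ and $b$ constant, and $f$ Hölder.

**Theorem C (optimality).**

(i) *For every $d$ and $\gamma\in(0,1)$ there is an $L$ satisfying (L3) for which both $\alpha_\tau-\alpha_0$ and $\|u_\tau-u\|_\infty$ are at least $c\tau^{(1+\gamma)/2}$ for all small $\tau$, with $c>0$.*

(ii) *If $H\in C^2$ satisfies (Lip), then $(\alpha_\tau-\alpha_0)/\tau$ has a limit $\alpha_1$, and $(u_\tau-u)/\tau$ converges uniformly. If $H=\frac12|p|^2+F(x)$ with $F\in C^2$ nonconstant, then*
$$\alpha_1=-\frac{\int|D^2u|^2e^{-u}}{2\int e^{-u}}<0 .$$

The last theorem determines which conclusions of [DIIS] survive with no extra hypothesis. "Tonelli" means $C^\infty$, superlinear, and $D^2_{qq}L>0$.

**Theorem D.** *Assume only (L1) and (L2).*

(i) *In every dimension, $\{u_\tau\}$ is equi-bounded.*

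(ii) *If $d\le2$, then $\{u_\tau\}$ is equi-continuous. For every $d\ge3$ there is a Tonelli $L$ for which no sequence $u_{\tau_n}$ with $\tau_n\to0$ converges uniformly.*

(iii) *If $d=1$, then $(\alpha_\tau,u_\tau)$ converges. For every $d\ge2$ there is a Tonelli $L$ for which $\alpha_\tau$ does not converge and $u_\tau$ does not converge uniformly.*

## 2. The scheme as an elliptic equation

Constants $C,c>0$ do not depend on $\tau$, and $\|\cdot\|_\ell$ is the $L^\ell$ norm.

Let $\mathcal D$ be the space of $w\in C(\mathbb T^d)$ whose distributional Laplacian is continuous. Such $w$ lie in $C^1$ and in every $W^{2,\ell}$ with $\ell<\infty$, and $\Delta w\le0$ at local maxima. For continuous $w$ and $g$, the inequality $-\Delta w\le g$ holds in the viscosity sense if and only if it holds in distributions [I]. Hence the Lipschitz solutions of (1) are exactly its pointwise solutions in $\mathcal D$.

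Define
$$H_\tau[V](x)=\max_q\Big\{\frac{V(x)-V(x-\tau q)}\tau-L(x,q)\Big\},$$
$$S_\tau U=\frac{U-\mathcal L_\tau U}\tau=\frac{U-P_\tau U}\tau+H_\tau[P_\tau U].$$
The discrete equation is $S_\tau u_\tau=\alpha_\tau$. Put
$$h_0=\min H=-\max_xL(x,0),\qquad h_1=\max_{x,\,|p|\le1}H,\qquad C_0=h_1-h_0 .$$
We use the following elementary facts.

- $H_\tau[V]\ge h_0$, and $H_\tau[V]\le h_1$ if $V$ is 1-Lipschitz.
- Choose $R(K)\ge1$ with $L(x,q)\ge L(x,0)+K|q|$ for $|q|\ge R(K)$. If $V$ is $K$-Lipschitz and $|p|\le K$, the maxima defining $H_\tau[V]$ and $H(x,p)$ may be restricted to $|q|\le R(K)$.
- *Monotonicity:* if $U-Z$ has a global minimum at $x$, then $S_\tau U(x)\le S_\tau Z(x)$.
- *Consistency:* $S_\tau\varphi\to-\Delta\varphi+H(\cdot,D\varphi)$ uniformly for $\varphi\in C^2$.

By the last two facts, any uniform limit of $(\alpha_{\tau_n},u_{\tau_n})$ with $\tau_n\to0$ solves (1); see [BS] and [DIIS, §4.1].

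**Lemma 1.** *For every $v\in C(\mathbb T^d)$, $\ \min P_\tau S_\tau v\le\alpha_\tau\le\max P_\tau S_\tau v$. In particular $h_0\le\alpha_\tau\le h_1$.*

*Proof.* Let $w=v-u_\tau$. The function $\mathcal L_\tau v-\mathcal L_\tau u_\tau=w-\tau(S_\tau v-\alpha_\tau)$ lies between $\min P_\tau w$ and $\max P_\tau w$. Apply $P_\tau$ and evaluate at the extrema of $P_\tau w$. For the last claim take $v=0$. ∎

Let $k$ be the radial Schwartz function with $\int k(y)e^{-i\xi\cdot y}dy=|\xi|^2/(e^{|\xi|^2}-1)$. Then $\int k=1$ and $\int k\,y_iy_j=\delta_{ij}$. Set
$$M_\tau w(x)=\int_{\mathbb R^d}k(y)\,w(x-\sqrt\tau\,y)\,dy .$$

**Lemma 2.** *The map $U\mapsto W=\frac1\tau\int_0^\tau P_sU\,ds$ is a bijection from $C(\mathbb T^d)$ onto $\mathcal D$, and*
$$U=M_\tau W-\tau\Delta W,\qquad P_\tau U=M_\tau W,\qquad S_\tau U=-\Delta W+H_\tau[M_\tau W].$$

*Proof.* On the Fourier mode $n$, put $s=4\pi^2\tau|n|^2$. The operators $P_\tau$, $-\tau\Delta$, $M_\tau$ and $U\mapsto W$ have symbols $e^{-s}$, $s$, $s/(e^s-1)$ and $(1-e^{-s})/s$. This gives $-\tau\Delta W=U-P_\tau U$ and $M_\tau W=P_\tau U$. It also shows that $M_\tau-\tau\Delta$ is a two-sided inverse. ∎

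So the scheme is exactly an elliptic equation with a mollified nonlinearity. A first consequence is Theorem D(i).

**Lemma 3.** *There is $A=A(d,h_0,h_1)$ with $\operatorname{osc}u_\tau\le A$. Moreover, let $\tilde H$ be continuous, with $\tilde H\ge h_0$ everywhere and $\tilde H\le h_1$ for $|p|\le1$. Then every solution of $-\Delta w+\tilde H(x,Dw)=\alpha$ has $h_0\le\alpha\le h_1$ and $\operatorname{osc}w\le A$.*

*Proof.* Testing $w$ with constants gives the bounds on $\alpha$. Let $U$ be $u_\tau$ or $w$, shifted so that $\max U=0$. Then $U\le P_\tau U+C_0\tau$ in the first case and $-\Delta U\le C_0$ in the second. In both cases $U\le P_tU+2C_0$ for some $t\in[1,2]$. The kernel of $P_t$ has a positive lower bound for these $t$, so evaluating at a maximum point gives $\int|U|\le C$.

For $m>0$, choose a smooth $\chi:\mathbb T^d\to[0,1]$ equal to $1$ on $\{U\le-m-1\}$ and to $0$ on $\{U\ge-m\}$. Then $\int\chi\le C/m$. Solve
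$$\Delta\zeta=(2C_0+1)\Big(\chi-\int\chi\Big),\qquad\int\zeta=0 .$$
Since $\|\zeta\|_{C^1}\le C\|\chi\|_{2d}$, we can fix $m=m(d,h_0,h_1)$ so that $\int\chi\le\frac12$ and $\|k\|_1\|\zeta\|_{C^1}\le1$.

Let $Z=M_\tau\zeta-\tau\Delta\zeta$ in the first case and $Z=\zeta$ in the second. Then $|Z|\le2C_0+2$. At a minimum point $x$ of $U-Z$, monotonicity and Lemma 2 (or the supersolution property) give $h_0\le-\Delta\zeta(x)+h_1$. Hence $\chi(x)<1$, so $U(x)>-m-1$. Therefore $\min U\ge-m-1-2\|Z\|_\infty$. ∎

For $\tau\ge\tau_0>0$, the functions $P_\tau u_\tau$ are now equi-Lipschitz. The minimum defining $\mathcal L_\tau u_\tau$ can then be taken over a fixed ball, so $\{u_\tau\}_{\tau\ge\tau_0}$ is equi-continuous. Equi-continuity is thus only a question as $\tau\to0$.

## 3. Convergence and rate

Fix $\ell\in(d,\infty)$.

**Lemma 4.** *Let $z\in W^{2,\ell}$ have mean zero, let $a\in\mathbb R$, and suppose $|\Delta z+a|\le R|Dz|+g$ a.e. Then $\|z\|_{W^{2,\ell}}+|a|\le C(d,\ell,R)\|g\|_\ell$.*

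*Proof.* Otherwise there are such triples with $\|z_n\|_{W^{2,\ell}}+|a_n|=1$ and $\|g_n\|_\ell\to0$. Along a subsequence, $a_n\to a$, and $z_n\to z$ in $C^1$ and weakly in $W^{2,\ell}$. Then $|\Delta z+a|\le R|Dz|$. That is, $-\Delta z+b\cdot Dz=a$ for some measurable $b$ with $|b|\le R$.

According to the sign of $a$, the function $z$ is a subsolution or a supersolution of the homogeneous equation. By the strong maximum principle [GT, Theorem 9.6] it is constant, so $z=0$ and $a=0$. Then $\Delta z_n\to0$ in $L^\ell$, and the Calderón–Zygmund inequality gives $z_n\to0$ in $W^{2,\ell}$. This is a contradiction. ∎

### Proof of Theorem A

**Step 1: truncation.** Let $K=\|Du\|_\infty$ and $R=R(K+1)$. A superscript $R$ means that $q$ is restricted to $|q|\le R$. The kernel of $P_\tau$ has a positive lower bound, so
$$\operatorname{osc}(\mathcal L^R_\tau U-\mathcal L^R_\tau U')\le\operatorname{osc}P_\tau(U-U')\le(1-c_\tau)\operatorname{osc}(U-U')$$
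with $c_\tau>0$. The contraction principle modulo constants gives $(\alpha,U)$ with $S^R_\tau U=\alpha$. Let $W$ correspond to $U$ as in Lemma 2, so that
$$-\Delta W+H^R_\tau[M_\tau W]=\alpha .$$
Add a constant so that $z=W-u$ has mean zero.

Write the difference quotient of $V\in C^1$ as $\int_0^1q\cdot DV(x-s\tau q)\,ds$. For $|p|\le K+1$ this gives
$$\begin{aligned}|H^R_\tau[V]-H^R_\tau[V']|(x)&\le R\sup_{B_{R\tau}(x)}|DV-DV'|,\\ |H^R_\tau[V](x)-H(x,p)|&\le R\sup_{B_{R\tau}(x)}|DV-p|.\end{aligned}\tag{2}$$
The function $y\mapsto\sup_{|h|\le R}|k(y+h)|$ is integrable, so
$$\Big\|\sup_{B_{R\tau}(\cdot)}|M_\tau g|\Big\|_\ell\le C\|g\|_\ell .\tag{3}$$

**Step 2: consistency in $L^\ell$.** Put $r_\tau=H^R_\tau[M_\tau u]-H(\cdot,Du)$. By (2) and (3),
$$\|r_\tau\|_\ell\le R\|M_\tau Du-Du\|_\ell+C\tau\|D^2u\|_\ell .$$
Equation (1) gives $|\Delta u(x+h)-\Delta u(x)|\le\omega(|h|)+R|Du(x+h)-Du(x)|$. By the Calderón–Zygmund inequality,
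$$\|D^2u(\cdot+h)-D^2u\|_\ell\le C(\omega(|h|)+|h|).$$
Hence
$$\|Du(\cdot+h)+Du(\cdot-h)-2Du\|_\ell\le C|h|\,(\omega(|h|)+|h|).$$
Take $h=\sqrt\tau\,y$ and integrate against the even kernel $k$. Since $\omega(\lambda r)\le(1+\lambda)\omega(r)$, we obtain
$$\|M_\tau Du-Du\|_\ell+\|r_\tau\|_\ell\le C\mathcal E(\tau).\tag{4}$$

**Step 3: stability.** Subtract $-\Delta u+H^R_\tau[M_\tau u]=\alpha_0+r_\tau$ from the equation for $W$. Use (2) and the embedding $W^{2,\ell}\subset C^{1,\beta}$, where $\beta=1-d/\ell$:
$$\begin{aligned}|\Delta z+\alpha-\alpha_0|&\le R\sup_{B_{R\tau}(\cdot)}|M_\tau Dz|+|r_\tau|\\&\le R|Dz|+C\tau^{\beta/2}\|z\|_{W^{2,\ell}}+|r_\tau|.\end{aligned}$$
Apply Lemma 4. For small $\tau$ the term with $\tau^{\beta/2}$ is absorbed, so
$$\|z\|_{W^{2,\ell}}+|\alpha-\alpha_0|\le C\mathcal E(\tau).\tag{5}$$

**Step 4: the truncation is inactive.** By (5), $V:=P_\tau U=M_\tau u+M_\tau z$ tends to $u$ in $C^1$. So $V$ is $(K+1)$-Lipschitz for small $\tau$, and $S_\tau U=S_\tau^RU=\alpha$. By uniqueness for the discrete problem, $\alpha=\alpha_\tau$ and $u_\tau=U-U(x_0)$.

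The mean of $u$ over $\partial B_r(x)$ differs from $u(x)$ by at most $r^2\|\Delta u\|_\infty/(2d)$. Since $k$ is radial, $\|M_\tau u-u\|_\infty\le C\tau$. Also $\Delta W=H_\tau[V]-\alpha_\tau$ is uniformly bounded. Therefore, uniformly on $\mathbb T^d$,
$$U-u=M_\tau z+(M_\tau u-u)-\tau\Delta W=M_\tau z+O(\tau).\tag{6}$$
The error estimate for small $\tau$ follows from (4)–(6). Lemma 3 and the remark after it cover the remaining $\tau$, and complete the proof of equi-boundedness and equi-continuity.

**Step 5: uniqueness.** Let $(\alpha,v)$ be any solution of (1). The mollifications of $u$ converge in $C^1$, and their Laplacians converge uniformly. So $w=v-u$ is a viscosity solution of
$$-\Delta w+H(x,Du+Dw)-H(x,Du)=\alpha-\alpha_0 .$$
Testing with constants gives $\alpha=\alpha_0$. By convexity, $-\Delta w-R|Dw|\le0$. The strong maximum principle for viscosity subsolutions [BD] shows that $w$ is constant.

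**Step 6: the converse.** Suppose $DP_\tau u_\tau$ is bounded along a sequence $\tau\to0$. The corresponding functions $W_\tau$ of Lemma 2 have bounded Laplacians. Along a subsequence, $\alpha_\tau\to\alpha$ and $W_\tau\to w$ in $C^1$. Then $H_\tau[M_\tau W_\tau]\to H(\cdot,Dw)$ uniformly, so $w\in\mathcal D$ solves (1). ∎

### Proof of Proposition B(a), (b)

For large $n$ let $H_n=\min(H,n)$. On mean-zero $C^1$ functions, the map
$$w\mapsto\Delta^{-1}\Big(H_n(\cdot,Dw)-\int H_n(\cdot,Dw)\Big)$$
is continuous with relatively compact range. Schauder's theorem gives $w\in\mathcal D$ and $\alpha$ with $\Delta w=H_n(x,Dw)-\alpha$. By Lemma 3, $h_0\le\alpha\le h_1$ and $\operatorname{osc}w\le A$. It suffices to bound $Dw$ independently of large $n$.

In case (a), $w''\ge-C_0$ and periodicity give $|w'|\le2C_0$.

In case (b) we use the Ishii–Lions method [IL], with a dilation in the spirit of the weak Bernstein method [B]. Let $\varphi(r)=C_A^{-1}\log(1+r/\rho)$, so that $\varphi''=-C_A(\varphi')^2$. Suppose that $w(x)-w(y)-\varphi(|x-y|)$ has a positive maximum at $(x,y)$. Put $r=|x-y|$ and $p=Dw(x)=Dw(y)$. Then
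$$r|p|\le\varphi(r)\le A,\qquad|p|=\varphi'(r)\ge e^{-AC_A}/(C_A\rho).$$

Let $O$ be the reflection in $(x-y)^\perp$ and let $s\ge0$. Perturb $(x,y)$ to $(x+(1+s)\xi,\ y+O\xi)$ and take the Laplacian in $\xi$ at $0$:
$$(1+s)^2\Delta w(x)-\Delta w(y)\le(2+s)^2\varphi''(r)+(d-1)s^2|p|/r .$$
Write $h=\Delta w(x)=H_n(x,p)-\alpha$. For a fixed small $\rho$ and all large $n$, we have $|p|\ge1$, $h>0$ and $(1+\frac1d)h^2\ge H_n(x,p)^2$. Taking $s=hr/(d|p|)$ gives
$$H_n(y,p)-H_n(x,p)\ge4C_A|p|^2+\frac r{d|p|}H_n(x,p)^2 .$$
The left side is positive, so $H_n(x,p)=H(x,p)$. This contradicts (b). Hence $|Dw|\le\varphi'(0)$. ∎

## 4. Proof of Theorem C

We keep the notation $U,V,W,z$ of Section 3.

**(i)** Let $\chi\ge0$ be a nonzero smooth periodic function that vanishes on an interval. Put
$$u(x)=\chi(x_1)\sum_{j\ge1}2^{-j(2+\gamma)}\cos(2\pi2^jx_1),$$
with $\chi$ scaled so that $|Du|\le1$. Then $u\in C^{2,\gamma}$. Since $\hat\chi$ decays rapidly, $|\hat u(ne_1)|\ge cn^{-2-\gamma}$ for large $n=2^j$. Define
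$$L(x,q)=\max\{q\cdot Du(x),\ |q|^2-2\}-\Delta u(x).$$
This is convex and superlinear. It is the sum of $|q|^2-2-\Delta u(x)$ and a Lipschitz function vanishing for $|q|\ge2$, so (L3) holds.

We have $L\ge q\cdot Du-\Delta u$, with equality for $|q|\le1$. Thus $H(x,Du)=\Delta u$, so $u$ solves (1) with $\alpha_0=0$. The additive normalization of $u$ plays no role below. Put $\eta=\tau^{(1+\gamma)/2}$, so that $\mathcal E(\tau)\le C\eta$.

Restricting to $|q|\le1$ gives
$$H_\tau[V]\ge|DV-Du|+\Delta u-\tau\sup_{B_\tau(\cdot)}|D^2V| .$$
Integrate the equation $-\Delta W+H_\tau[V]=\alpha_\tau$. By (3) and (5),
$$\alpha_\tau\ge\|DV-Du\|_1-C\tau .$$

Choose $n=2^j$ with $1\le n^2\tau<4$. At frequency $ne_1$ the symbol of $M_\tau$ lies in $(0,\frac12)$, and $|\hat z(ne_1)|\le C\eta/n^2$ by (5). Since $V-u=(M_\tau-I)u+M_\tau z$,
$$\|DV-Du\|_1\ge2\pi n\big(\tfrac12|\hat u(ne_1)|-|\hat z(ne_1)|\big)\ge c\eta-C\sqrt\tau\,\eta .$$
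Hence $\alpha_\tau\ge c\eta$ for small $\tau$.

Next take a smooth $\psi\ge0$ with $\int\psi=1$, supported in an open set where $u=0$. There $H(x,0)=0$. By (2) and the rapid decay of $k$, we have $H_\tau[V]\le C\|Dz\|_\infty+C\tau$ on the support of $\psi$. Thus
$$c\eta\le\alpha_\tau=\int\big(D\psi\cdot Dz+\psi H_\tau[V]\big)\le C\|Dz\|_\infty+C\tau .$$
The interpolation inequality $\|Dz\|_\infty\le\delta\|z\|_{W^{2,\ell}}+C_\delta\|z\|_\infty$, with $\delta$ small, and (5) give $\operatorname{osc}z\ge\|z\|_\infty\ge c\eta$. By (5) and (6), $U-u=z+O(\tau)$. So $\operatorname{osc}(u_\tau-u)\ge c\eta$.

**(ii)** Here $u\in C^3$ by elliptic regularity, and $\mathcal E(\tau)\le C\tau$. By (5), any sequence $\tau\to0$ has a subsequence along which $z/\tau\to z_1$ in $C^1$, with $z_1\in W^{2,\ell}$, and $(\alpha_\tau-\alpha_0)/\tau\to\alpha_1$. The moments of $k$ give $V=u+\tau(z_1+\frac12\Delta u)+o(\tau)$ in $C^1$. Hence, uniformly for $|q|\le R$,
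$$\frac{V(x)-V(x-\tau q)}\tau=q\cdot Du+\tau\Big(q\cdot Dz_1+\tfrac12q\cdot D\Delta u-\tfrac12D^2u(q,q)\Big)+o(\tau).$$
The unique maximizer of $q\cdot Du-L(x,q)$ is $H_p=H_p(x,Du)$, so the maximizers for $H^R_\tau[V]$ converge to it uniformly. Using $D\Delta u=H_x+D^2u\,H_p$, we find
$$-\Delta z_1+H_p\cdot Dz_1+\tfrac12H_p\cdot H_x=\alpha_1,\qquad\int z_1=0 .$$
By Lemma 4 this determines $(\alpha_1,z_1)$, so the whole family converges. By (6), $(U-u)/\tau\to z_1-\frac12\Delta u$ uniformly.

For $H=\frac12|p|^2+F$, differentiating (1) gives
$$H_p\cdot H_x=(\Delta-Du\cdot D)\tfrac12|Du|^2-|D^2u|^2 .$$
Integrating the equation for $z_1$ against $e^{-u}$ gives the formula for $\alpha_1$. It is negative because $u$ is not constant. ∎

## 5. Equi-continuity in the plane

The case $d=1$ of Theorem D follows from Theorem A and Proposition B(a). Let $d=2$. The argument is a discrete form of a classical fact: a planar set that is thin at a point misses most small circles around that point.

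Fix $\delta\in(0,1)$. We will choose $T\le\delta/25$ small, and then take $\tau\le T$ small. Put
$$U=u_\tau,\qquad V=P_\tau U,\qquad J=\lceil T/\tau\rceil,\qquad Y=P_{J\tau}U .$$
By Lemma 3, $Y$ is $C/\sqrt T$-Lipschitz. It therefore suffices to prove $\|U-Y\|_\infty\le C\delta$ for small $\tau$, with $C$ independent of $\delta$.

**Step 1: a potential.** The function $\mu=C_0+(V-U)/\tau$ is nonnegative, and
$$P_{j\tau}U-P_{i\tau}U=\tau\sum_{n=i}^{j-1}P_{n\tau}\mu-C_0(j-i)\tau .\tag{7}$$
With $\Pi=\tau\sum_{n=1}^{J-1}P_{n\tau}\mu$, this gives
$$Y-\Pi\le V\le Y+C_0T .\tag{8}$$
Since $d=2$, the quantity
$$m(t,x)=tP_t\mu(x)=\frac1{4\pi}\int_{\mathbb R^2}e^{-|x-y|^2/4t}\mu(y)\,dy$$
is nondecreasing in $t$. Taking $i=\lceil4T/\tau\rceil$ and $j=\lceil1/\tau\rceil$ in (7) yields $m(4T,x)\le C/|\log T|$.

**Step 2: most circles are good.** Take an arbitrary point as the origin. All estimates below are uniform in this choice. Set
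$$\rho=\delta\sqrt T,\qquad\sigma=\tau^{1/3},\qquad\Pi^*(r)=\max\{\Pi(x):\ \big||x|-r\big|\le\sigma\}.$$
For $t\le T$ and $|x|\le2\sqrt T$,
$$e^{-|x-y|^2/4t}\le Ce^{-(|x|-|y|)^2/8t}\,e^{-|y|^2/16T}.$$
Therefore, for small $\tau$,
$$\int_0^\rho\Pi^*(r)\,dr\le C\,m(4T,0)\sum_{n=1}^{J-1}\frac{\sigma+\sqrt{n\tau}}n\le\frac{C\sqrt T}{|\log T|}.$$
Choose $T$ so small that this is at most $\delta\rho/2$. Then $E=\{r\in[0,\rho]:\Pi^*(r)\le\delta\}$ has measure at least $\rho/2$.

**Step 3: a barrier.** Fix a smooth periodic $\zeta$ with $0\le\zeta\le1$, $|D\zeta|\le1$, and $\zeta=(C_0+1)|x|^2$ near $0$. We take $T$ small enough that this identity holds on $B_{2\sqrt T}$. With $|x|$ the distance to $0$ in $\mathbb T^2$, put
$$Z(x)=\zeta(x)-\frac{2(A+2)}\rho\,\big|E\cap[0,|x|]\big| .$$
We have $Z(0)=0$ and $Z\le-A-1$ outside $B_\rho$. So $V-Z$ attains its minimum at some $\bar x\in B_\rho$.

We claim that $\Pi(\bar x)\le\delta$. If not, $E$ misses $[|\bar x|-\sigma,|\bar x|+\sigma]$, so $Z-\zeta$ is constant on $B_\sigma(\bar x)$. The map $V\mapsto V-\tau H_\tau[V]$ is order preserving and commutes with constants, and
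$$U=V-\tau H_\tau[V]+\tau\alpha_\tau .\tag{9}$$
Apply $P_\tau$ to (9) and compare $V$ with $Z$. This gives
$$\alpha_\tau\le\frac{(Z-P_\tau Z)(\bar x)}\tau+P_\tau H_\tau[Z](\bar x).$$
The function $Z$ is bounded and Lipschitz uniformly in $\tau$. So $H_\tau[Z]$ is uniformly bounded and involves only bounded $q$. In particular $H_\tau[Z]\le h_1$ on $B_{\sigma/2}(\bar x)$ for small $\tau$. The heat kernel has mass $o(\tau)$ outside $B_{\sigma/2}$. We get $h_0\le-4(C_0+1)+h_1+o(1)$, which is false for small $\tau$. The claim follows.

By (8),
$$V(0)\ge V(\bar x)-Z(\bar x)\ge Y(\bar x)-\delta-\rho\ge Y(0)-C\delta .$$
The origin was arbitrary, so $\|V-Y\|_\infty\le C\delta$. Finally, (9) gives
$$\|U-Y\|_\infty\le C\delta+\tau\big(\|H_\tau[Y]\|_\infty+|\alpha_\tau|\big)=C\delta+o(1).\qquad∎$$

## 6. The counterexamples

Fix a smooth convex nondecreasing $\Phi:\mathbb R\to[0,\infty)$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi(s)\ge s-2$. A mollification of $(s-2)_+$ will do.

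Both Hamiltonians below are smooth with $D^2_{pp}H\ge\frac12I$, so their Lagrangians are Tonelli. To raise the dimension, add to $L$ the squared norm of the new velocity variables. By uniqueness this does not change $(\alpha_\tau,u_\tau)$. So it suffices to treat $d=3$ in Theorem D(ii) and $d=2$ in Theorem D(iii).

### 6.1. Loss of compactness for $d=3$

We construct $H$ such that (1) has no solution for any $\alpha$. By Section 2, no sequence $u_{\tau_n}$ with $\tau_n\to0$ can then converge uniformly. The construction uses Lebesgue's spine.

Write $x=(x_1,x')$. For $\Lambda\ge1$ let $\eta(s)=\frac12e^{-\Lambda/s}$, and put
$$\Sigma=\{0<x_1<\tfrac13,\ |x'|<2\eta(x_1)\},\qquad\Sigma'=\{0<x_1\le\tfrac14,\ |x'|\le\eta(x_1)\}.$$
Let $N\ge0$ be smooth on $\mathbb T^3\setminus\{0\}$, with support (relative to that set) in $\Sigma$. Set $g=5\cos2\pi x_1$ and
$$H(x,p)=|p-Dg|^2+\Delta g+N(x)\,\Phi(-\sqrt{x_1}\,p_1).$$
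For bounded $p$, the last term vanishes when $x$ is near $0$, so $H$ is smooth. It also vanishes for $|p|\le1$.

Apply Lemma 3 with the lower bound $h_0=\min\Delta g$. Any solution $(\alpha,u)$ has $h_0\le\alpha\le h_1$ and $\operatorname{osc}u\le A$. These constants, and the constants $C,c$ below, are independent of $N$ and $\Lambda$.

For $0<\varepsilon\le1$ let
$$\varphi_\varepsilon=(A+1)\frac{|x'|^2}{\eta(x_1)^2}-6\sqrt{x_1}+\frac\varepsilon{x_1}.$$
Then $-\sqrt{x_1}\,\partial_1\varphi_\varepsilon\ge3$ and $\Delta\varphi_\varepsilon\le\Delta\varphi_1$. Choose $N>\Delta\varphi_1+h_1-h_0$ on $\Sigma'$. Then $-\Delta\varphi_\varepsilon+H(x,D\varphi_\varepsilon)>h_1$ on $\Sigma'$.

Suppose that a solution $(\alpha,u)$ exists, and put $w=u-g$.

**Step 1: $w$ is low at the tip.** The function $u-\varphi_\varepsilon$ has no interior maximum in $\Sigma'$, and it tends to $-\infty$ at the tip. On the lateral boundary it is smaller than at the axis point with the same $x_1$. So its maximum over $\Sigma'$ is attained where $x_1=\frac14$.

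Let $\varepsilon\to0$ and then approach $0$ along the axis. This gives $u(0)\le\max_{\{x_1=1/4\}}u+3$, and hence
$$w(0)\le\max w-2 .\tag{10}$$

**Step 2: the spine is too thin for (10).** Let $\Theta=e^{\max w-w}$, so that $\min\Theta=1$ and $\Theta\le C$. Equation (1) gives $\Delta\Theta\le\alpha\Theta$, with equality off $\operatorname{supp}N\cup\{0\}$. Thus $\mu=\alpha\Theta-\Delta\Theta$ is a nonnegative measure carried by $\Sigma\cup\{0\}$. Integrating gives $0\le\alpha\le\mu(\mathbb T^3)$.

Let $G$ solve $-\Delta G=\delta_0-1$, normalized so that $c/|x|\le G\le C/|x|$. Then
$$\Theta-\int\Theta=G*\mu-\alpha\,G*\Theta .\tag{11}$$
This holds at every point, because both sides are limits of their ball averages. Hence $G*\mu\le C$, and in particular $\mu(\{0\})=0$.

For $y\in\Sigma$,
$$\int_0^1G(se_1-y)\,ds\ge c\log\frac1{|y'|}\ge\frac{c\Lambda}{y_1}.$$
Integrating $G*\mu\le C$ along the axis therefore gives $\int y_1^{-1}d\mu\le C/\Lambda$. So both $\alpha$ and $G*\mu(0)$ are at most $C/\Lambda$. By (11), $\Theta(0)\le\min\Theta+C/\Lambda$. But (10) says that $\Theta(0)\ge e^2$. This is a contradiction for large $\Lambda$. ∎

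### 6.2. Nonconvergence for $d=2$

We make certain fast velocities cheap in a wedge. In continuous time they cannot keep the controlled process away from the vertex, where it escapes. This resembles obliquely reflected Brownian motion in a wedge [VW]. Finite jumps in the same directions can keep it away. We make the scheme see the two behaviours at alternating scales.

**Setup.** Regard the disc $B_{1/2}\subset\mathbb C$ as a subset of $\mathbb T^2$, and write $x=re^{i\theta}$ with $|\theta|\le\pi$. Put
$$a=\tfrac34,\quad b=\tfrac78,\quad\phi=r^a\cos a\theta,\quad\psi=r^b\cos b\theta,\quad\Omega=\{0<r<\tfrac15,\ |\theta|<\tfrac\pi4\}.$$
Both $\phi$ and $\psi$ are harmonic for $|\theta|<\pi$. Let $n=D\phi/|D\phi|=e^{i(1-a)\theta}$. Let $\nu=-in$ for $\theta\ge0$ and $\nu=in$ for $\theta<0$. In $\Omega$,
$$D\phi\cdot\nu=0,\qquad D\psi\cdot\nu=br^{b-1}\sin\frac{|\theta|}8,\qquad D|\theta|\cdot\nu=-\frac{\cos a\theta}r\quad(\theta\ne0).\tag{12}$$

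For $\delta\in(0,1)$, to be fixed in Step 4, set $\lambda(x)=\delta^2r^{b-1}$ and
$$\Xi(x,p)=\Phi\Big(\frac{|p\cdot\nu|}\lambda\Big)+\Phi\Big(\frac{p\cdot n}\lambda\Big).$$
Call $N\ge0$ *admissible* if it is smooth on $\mathbb T^2\setminus\{0\}$, with relative support in $\Omega$. Define
$$H_N(x,p)=\tfrac14|p|^2-f(x)+N(x)\,\Xi(x,p),$$
where the smooth function $f\ge0$, vanishing on $B_{1/5}$, is chosen in Step 1.

Since $\lambda\to\infty$ at $0$, $H_N$ is smooth. Its Lagrangian satisfies $L_N\ge0$ and $L_N(x,0)=f(x)$. Write $\alpha_\tau(N)$ for the discrete constant. Increasing $N$ increases $S_\tau$, and hence increases $\alpha_\tau(N)$ by Lemma 1.

**Step 1.** *There are $\varepsilon>0$ and $f$, independent of $\delta$, such that $\lim_{\tau\to0}\alpha_\tau(N)\le-6\varepsilon$ for all $0\le N\in C_c^\infty(\Omega)$.*

Let $\bar g(x)=\max\{-\phi(x)/10,\ \phi(-x)\}$. The first branch is strictly larger for $|\theta|\le\pi/4$, because $\cos(9\pi/16)<-1/10$. The second is strictly larger on the negative axis. So at each $x\ne0$ the maximum is attained by a branch $g$ that is harmonic near $x$. It satisfies $|g|\le1$ and $|Dg|\ge a/10$. Hence
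$$-\Delta e^g+\tfrac14|De^g|^2=-e^g\big(1-\tfrac14e^g\big)|Dg|^2\le-6\varepsilon$$
for an absolute constant $\varepsilon>0$.

Take $0\le\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/3}$, and put $\varphi=\chi e^g$, extended by zero. In $\Omega$, $D\varphi$ is a negative multiple of $n$, so $\Xi(x,D\varphi)=0$. Choosing $f$ large outside $B_{1/4}$, we obtain $-\Delta\varphi+H_N(x,D\varphi)\le-6\varepsilon$ at every $x\neq0$.

Since $|H_N|\le C_N(1+|p|^2)$, Proposition B(b) and Theorem A give $\alpha_\tau(N)\to\alpha_0$, with a solution $u\in\mathcal D$. Let $x$ maximize $\chi e^{\bar g}-u$. Then $x\ne0$, because $\bar g=r^a$ on the negative axis and $u$ is Lipschitz. So $\varphi-u$ has a local maximum at $x$, which gives $\alpha_0\le-6\varepsilon$.

**Step 2.** *Given $\tau$ and an admissible $N$, there is $m>0$ such that $\alpha_\tau(N')\le\alpha_\tau(N)+\varepsilon$ for every admissible $N'$ with $|\{N'\ne N\}|\le m$.*

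Apply Lemma 1 for $N'$, with $v$ the discrete solution for $N$. Then $S_\tau v=\alpha_\tau(N)$ where $N'=N$, and $S_\tau v\le\tau^{-1}\operatorname{osc}v$ everywhere. The claim follows because $P_\tau$ has a bounded kernel.

**Step 3: finite jumps.** *There are $\kappa\in(0,\pi/16]$ and $c_*>0$ with the following property. If $x\ne0$ and $|\theta|\le\frac\pi8+\frac\kappa2$, then $y=x+\kappa r\nu(x)$ satisfies*
$$|\arg y|\le\tfrac\pi8,\qquad\psi(y)\ge\psi(x)+c_*r^b,\qquad(1+c_*)\phi(x)\le\phi(y)\le2\phi(x).\tag{13}$$

By homogeneity and symmetry we may take $r=1$ and $0\le\theta\le\pi/4$. For small $\kappa$,
$$\arg y=\theta-\kappa\cos a\theta+O(\kappa^2)\in[\theta-2\kappa,\ \theta-\kappa/2].$$
The first derivatives of $\phi$ and $\psi$ along $\nu$ are nonnegative by (12). The second derivatives are
$$D^2\phi(\nu,\nu)=a(1-a)\cos a\theta,\qquad D^2\psi(\nu,\nu)=b(1-b)\cos((2a-b)\theta).$$
Both have positive lower bounds, so Taylor's formula gives (13).

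**Step 4: supersolutions away from the vertex.** Choose $s_0>0$ so small that
$$Q=\{x\ne0:\ |\theta|\le\tfrac\pi8+\tfrac\kappa2,\ \phi\le2s_0\}\subset\Omega ,$$
and put $\Gamma=\{x\ne0:|\theta|\le\frac\pi8,\ \phi\le s_0\}$.

Choose a smooth $\bar v\ge1$ on $\mathbb T^2$ with $-\Delta\bar v\ge f$ outside $\Gamma\cap\{\phi\ge s_0/2\}$. To do so, solve $-\Delta\bar v=f-f_1$, where $f_1$ is a bump supported in that set with $\int f_1=\int f$. Fix $K_0$ with $K_0\min(s_0,\kappa/2)^3>1+\max\bar v$.

For $K\in C^2(\mathbb R)$ with $K\ge K_0$, define on $\Omega$
$$v_K=-\delta\psi+K_0(\phi-s_0)_+^3+K(\phi)\big(|\theta|-\tfrac\pi8\big)_+^3,$$
$$\mathcal A_K=\{v_K\le\bar v\}\subset Q,\qquad\mathcal B_K=\{x\in\mathcal A_K:\Delta v_K\ge\varepsilon\}.$$

We claim that $\Xi(x,Dv_K)>0$ on $\mathcal B_K$ if $\delta$ is small, independently of $K$.

- If $|\theta|\ge\pi/8$, then (12) gives $|Dv_K\cdot\nu|\ge\delta br^{b-1}\sin(\pi/64)>2\lambda$.
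- If $|\theta|<\pi/8$, then $\Delta v_K=6K_0(\phi-s_0)_+|D\phi|^2$. So $x\in\mathcal B_K$ forces $s_0+s_1\le\phi\le2s_0$, with $s_1>0$ independent of $\delta$ and $K$. There $Dv_K\cdot n\ge3K_0s_1^2|D\phi|-\delta|D\psi|>2\lambda$.

Fix such a $\delta$, with also $4\delta\kappa\le c_*$.

Call $(N,K,t)$ *good* if $0\le N\in C_c^\infty(\Omega)$, $0<t\le s_0/2$, and
$$-\Delta v_K+H_N(x,Dv_K)\ge-\varepsilon\quad\text{on }\mathcal A_K\cap\{\phi\ge t\}.\tag{14}$$
The inequality is automatic off $\mathcal B_K$. On any compact subset of $\mathcal B_K$, it can be achieved by increasing $N$ in an arbitrarily small neighbourhood of that subset. The set $\mathcal B_K\cap\{\phi\ge t\}$ is compact, so good triples exist. A good triple stays good when $N$ is increased within $C_c^\infty(\Omega)$.

**Step 5: closing the vertex by jumps.** *Let $(N,K,t)$ be good. For every sufficiently small $\sigma$ there is $N'\ge N$ in $C_c^\infty(\Omega)$, equal to $N$ outside $\Omega\cap\{\phi<2t\}$, with $\alpha_\sigma(N')\ge-2\varepsilon$.*

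Let $\hat v=v_K+K'(t-\phi)_+^3$, with the constant $K'$ so large that $\hat v>\bar v$ where $\phi\le t/(1+c_*)$. Then $\hat{\mathcal A}=\{\hat v\le\bar v\}$ is a compact subset of $\mathcal A_K$. Put $v=\min(\hat v,\bar v)$ in $\Omega$ and $v=\bar v$ elsewhere. This function is continuous on $\mathbb T^2$, and $v=-\delta\psi<\bar v$ on $\Gamma\cap\{\phi\ge t\}$.

By Lemma 1, it suffices to arrange $S_\sigma v\ge-2\varepsilon$ everywhere. There are three cases. The errors $o(1)$ are uniform in $x$ as $\sigma\to0$.

*Case 1: $x\notin\hat{\mathcal A}$.* Taking $q=0$ and using $v\le\bar v$,
$$S_\sigma v(x)\ge\sigma^{-1}(\bar v-P_\sigma\bar v)(x)-f(x)\ge-o(1).$$

*Case 2: $x\in\hat{\mathcal A}$ and $\phi(x)\ge t$.* Interpolate between $\hat v$ and $\bar v$ with a cutoff to get $\varphi\in C^2(\mathbb T^2)$ with $\varphi\ge v$ and $\varphi=\hat v$ near $\hat{\mathcal A}$. At $x$, the functions $\varphi$ and $v_K$ agree to second order. Monotonicity, consistency and (14) give
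$$S_\sigma v(x)\ge S_\sigma\varphi(x)\ge-\varepsilon-o(1)$$
for $N$. The same lower bound for $S_\sigma v(x)$ then holds for every $N'\ge N$.

*Case 3: $x\in\hat{\mathcal A}$ and $\phi(x)<t$.* By (13), $y=x+\kappa r\nu$ lies in $\Gamma\cap\{\phi\ge t\}$. Hence $v(x)-v(y)\ge\delta c_*r^b$. Let $q=(x-y)/\sigma$. Choose $N'\ge\lambda\kappa r/\sigma=\lambda|q|$ on the compact set $\hat{\mathcal A}\cap\{\phi\le t\}$. For all $p$,
$$H_{N'}(x,p)\ge\lambda|q|\Big(\frac{|p\cdot\nu|}\lambda-2\Big)\ge p\cdot q-2\lambda|q| .$$
So $L_{N'}(x,q)\le2\lambda|q|$, and
$$\sigma S_\sigma v(x)\ge\delta c_*r^b-2\delta^2\kappa r^b-\|P_\sigma v-v\|_\infty\ge\tfrac12\delta c_*r^b-o(1).$$
This is nonnegative for small $\sigma$, because $r$ is bounded below on $\hat{\mathcal A}$.

**Step 6: iteration.** Start from any good triple $(N_1,K_1,t_1)$. Given a good triple $(N_j,K_j,t_j)$, proceed as follows.

1. By Step 1, choose $\tau_j<1/j$ with $\alpha_{\tau_j}(N_j)\le-5\varepsilon$. Let $m_j$ be given by Step 2 for $(\tau_j,N_j)$. For $j\ge2$, decrease it so that $m_j\le m_{j-1}/2$.

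2. Put $K_{j+1}(s)=K_j(s)+J(t_j-s)_+^3$. This does not affect (14) on $\{\phi\ge t_j\}$. Points of $\mathcal B_{K_{j+1}}$ with $\phi\le t_j$ have $|\theta|>\pi/8$, because $\Delta v_{K_{j+1}}=0$ on $\Gamma$. Each point with $\phi<t_j$ and $|\theta|>\pi/8$ leaves $\mathcal A_{K_{j+1}}$ as $J\to\infty$. By dominated convergence we can fix $J$ with
$$|\mathcal B_{K_{j+1}}\cap\{\phi\le t_j\}|<m_j/4 .$$

3. Choose $t_{j+1}<t_j/2$ with $|\Omega\cap\{\phi<2t_{j+1}\}|<m_j/4$.

4. Increase $N_j$ near the compact set $\mathcal B_{K_{j+1}}\cap\{t_{j+1}\le\phi\le t_j\}$ to obtain a good triple $(\tilde N_j,K_{j+1},t_{j+1})$. Make this change on a subset of $\Omega\cap\{\phi<2t_j\}$ of measure less than $m_j/4$.

5. Step 5 gives $\sigma_j<1/j$ and $N_{j+1}\ge\tilde N_j$ with $\alpha_{\sigma_j}(N_{j+1})\ge-2\varepsilon$. The triple $(N_{j+1},K_{j+1},t_{j+1})$ is good.

The $j$-th modification takes place on a set of measure at most $m_j/2$ inside $\Omega\cap\{\phi<2t_j\}$. These sets shrink to the origin, so $N=\lim N_j$ is admissible. Moreover $N\ge N_{j+1}$ and $|\{N\ne N_j\}|\le m_j$. Hence
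$$\alpha_{\tau_j}(N)\le-4\varepsilon,\qquad\alpha_{\sigma_j}(N)\ge-2\varepsilon\qquad\text{for all }j .$$
So $\alpha_\tau(N)$ does not converge.

Finally, suppose that $u_\tau\to u$ uniformly. Then $u$ solves (1) for two different constants $\alpha$. Outside $\overline\Omega$, the positive function $\Theta=e^{-u/4}$ then satisfies $4\Delta\Theta=(\alpha+f)\Theta$ in distributions for both constants, which is impossible. This completes the proof of Theorem D. ∎
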